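\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\f}[2]{f_{#1;#2}}

\numberwithin{equation}{section}

\begin{document}

\title{Roots of Steiner polynomials via integration and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk, Hern\'andez Cifre and Saor\'\i n proved that the cones of roots of
relative Steiner polynomials are closed, grow strictly with the dimension,
and exhaust the upper half-plane minus the positive real axis. We give a
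short proof of these three statements. It needs neither the
Aleksandrov-Fenchel inequality, nor the construction of bodies with
prescribed quermassintegrals, nor results on the asymptotic distribution of
zeros. They are replaced by one application of Fubini's theorem and one of
the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of non-empty compact convex subsets of
$\R^n$, called convex bodies, and $\vol$ for the Lebesgue measure. Given
$K,E\in\K^n$, there is a polynomial
\[
\f{K}{E}(z)=\sum_{k=0}^n\binom{n}{k}\W_k(K;E)\,z^k
\]
such that $\f{K}{E}(\lambda)=\vol(K+\lambda E)$ for all $\lambda\geq0$. It
is non-zero exactly when $\dim(K+E)=n$, and in that case we call it an
{\em $n$-dimensional Steiner polynomial}. Translating $K$ or $E$ does not
change it, and applying an invertible linear map $A$ to both bodies
multiplies it by $|\det A|$. In particular, positive multiples of Steiner
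polynomials are Steiner polynomials.

Two more textbook facts about the {\em relative quermassintegrals}
$\W_k(K;E)$ will be used (see \cite[s.~5.1 and Theorem~5.1.7]{Sch}). They
are continuous in $K,E$ for the Hausdorff metric, and if $\dim(K+E)=n$ then
\begin{equation}\label{e:support}
\W_k(K;E)>0\ \text{ for }\ n-\dim K\leq k\leq\dim E,\qquad
\W_k(K;E)=0\ \text{ otherwise.}
\end{equation}

Let $\C^+$ be the closed upper half-plane, where arguments are taken in
$[0,\pi]$. For $n\geq2$ we study the set
\[
\cR(n)=\bigl\{z\in\C^+: z\text{ is a root of an $n$-dimensional Steiner
polynomial}\bigr\}.
\]
Henk and Hern\'andez Cifre \cite[Theorem~1.1]{HHC} showed that $\cR(n)$ is
a convex cone which contains the non-positive real axis $\R_{\leq0}$. The
main results of Henk, Hern\'andez Cifre and Saor\'\i n \cite{HHCS} are three
theorems on these cones. The first one concerns a fixed dimension.

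\begin{theorem}[{\cite[Theorem~1.2]{HHCS}}]\label{t:closed}
For every $n\geq2$, the set $\cR(n)$ is closed.
\end{theorem}

The second one says that each additional dimension brings new roots.

\begin{theorem}[{\cite[Theorem~1.3]{HHCS}}]\label{t:strict}
For every $n\geq2$, we have $\cR(n)\varsubsetneq\cR(n+1)$.
\end{theorem}

By \eqref{e:support}, no positive real number is ever a root. According to
the third theorem, this is the only restriction that survives in high
dimensions.

\begin{theorem}[{\cite[Theorem~1.4]{HHCS}}]\label{t:limit}
Every $\gamma\in\C^+\setminus\R_{>0}$ belongs to $\cR(n)$ for all
sufficiently large $n$.
\end{theorem}

In \cite{HHCS} all three are deduced from a description of the coefficient
sequences of Steiner polynomials as ultra-logconcave sequences. One half of
that description is a case of the Aleksandrov-Fenchel inequality. The other
half extends a construction of Shephard \cite{She} and requires a
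dissection of the sum of two simplices. For Theorem~\ref{t:limit},
Ostrovskii's determination of the limit set of the zeros of truncated
binomial polynomials \cite{Os} is used as well.

The purpose of this note is to prove Theorems \ref{t:closed},
\ref{t:strict} and \ref{t:limit} without any of these ingredients. Besides
the facts listed above, we use only Blaschke's selection theorem, the
maximum principle and Hurwitz's theorem on the continuity of zeros. The cone
property is reproved along the way. The further results of \cite{HHCS}, on
$\cR(4)$, on stability and on equality in the Aleksandrov-Fenchel
inequalities, are not treated here.

Our geometric tool is that a weighted integral of a Steiner polynomial is a
Steiner polynomial in the next dimension (Lemma~\ref{l:integral}). This is
shown in Section~\ref{s:integral}. Section~\ref{s:closed} proves
Theorem~\ref{t:closed} by compactness of the bodies themselves. In
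Section~\ref{s:growth} a reflection argument shows that one integration
produces a root of smaller argument, which gives Theorem~\ref{t:strict}.
Repeated integration produces roots close to roots of unity, which gives
Theorem~\ref{t:limit}.

\section{Integrals of Steiner polynomials}\label{s:integral}

Only one way of building new pairs of bodies is needed.

\begin{lemma}\label{l:integral}
Let $\sum_{k=0}^na_kz^k$ be an $n$-dimensional Steiner polynomial and let
$p\geq1$ be real. Then
\[
\sum_{k=0}^n\frac{a_k}{k+p}\,z^{k+1}
\]
is an $(n+1)$-dimensional Steiner polynomial.
\end{lemma}

The case $p=1$ is the antiderivative, which is obtained in
\cite[Proposition~2.2]{HHCS} from the description by ultra-logconcave
sequences. In the direct argument below it corresponds to a pyramid.

\begin{proof}[Proof of Lemma \ref{l:integral}]
Write the given polynomial as $\f{K}{E}$ with $0\in E$, and put
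\[
K'=K\times\{0\},\qquad E'=\bigl\{(t^{1/p}x,t):x\in E,\ 0\leq t\leq1\bigr\}.
\]
The compact set $E'$ is convex, because $t^{1/p}$ is concave and $0\in E$.
For $\lambda>0$ and $0\leq t\leq1$, the section of $K'+\lambda E'$ at height
$\lambda t$ is $K+\lambda t^{1/p}E$. Hence
\[
\vol(K'+\lambda E')=\lambda\int_0^1\f{K}{E}(\lambda t^{1/p})\,\mathrm{d}t
=p\sum_{k=0}^n\frac{a_k}{k+p}\,\lambda^{k+1},
\]
and the positive factor $p$ is irrelevant.
\end{proof}

Iterating the lemma, we get the symmetric truncations of $(1+z)^{m+2N}$, up
to a constant factor. The idea of testing the cones with truncated binomial
polynomials is taken from \cite{HHCS}.

\begin{corollary}\label{c:binomial}
For integers $m\geq1$ and $N\geq0$,
\[
\sum_{k=0}^m\frac{z^{N+k}}{(N+k)!\,(N+m-k)!}
\]
is an $(m+2N)$-dimensional Steiner polynomial.
\end{corollary}

\begin{proof}
Consider Steiner polynomials in their homogeneous form $\vol(xK+yE)$. By
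Lemma~\ref{l:integral} with $p=1$, integrating from $0$ with respect to $y$
gives such a form in the next dimension. Exchanging $K$ and $E$, the same
holds for $x$. If $K=E\in\K^m$ has volume $1/m!$, the form is
\[
\frac{(x+y)^m}{m!}=\sum_{k=0}^m\frac{x^{m-k}}{(m-k)!}\,\frac{y^k}{k!}.
\]
Integrate it $N$ times in each variable, and set $x=1$, $y=z$.
\end{proof}

\section{On the closedness of the cones $\cR(n)$}\label{s:closed}

Since linear maps do not affect the roots, we may put the bodies in a
position in which they cannot degenerate. This is the classical compactness
of affine classes of convex bodies (cf.~\cite{Ma}), applied to $K+E$.

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $K,E\in\K^n$ with $\dim(K+E)=n$. Translate them so that $0\in K\cap E$,
and choose $v_1,\dots,v_n\in K+E$ maximizing $|\det(v_1,\dots,v_n)|$. After
a linear map, these are the unit vectors $\e_1,\dots,\e_n$. Replacing $\e_k$
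by a point $x\in K+E$ gives the determinant $x_k$, so $|x_k|\leq1$ by
maximality. Thus, without changing the roots of $\f{K}{E}$, we can achieve
\begin{equation}\label{e:position}
K,E\subseteq[-1,1]^n,\qquad 0,\e_1,\dots,\e_n\in K+E.
\end{equation}

Now let $\gamma_j\in\cR(n)$ tend to $\gamma$, and choose pairs $(K_j,E_j)$
satisfying \eqref{e:position} with $\f{K_j}{E_j}(\gamma_j)=0$. By Blaschke's
selection theorem, a subsequence of these pairs converges to a pair $(K,E)$.
The limit satisfies \eqref{e:position} too, so $\dim(K+E)=n$. By continuity
of the coefficients $\f{K}{E}(\gamma)=0$, and hence $\gamma\in\cR(n)$.
\end{proof}

We can now describe $\cR(n)$ by a single angle, following \cite{HHC}. The
set contains $0$ (take a point for $K$) and $-1$ (take $K=E$), and it misses
$\R_{>0}$. For $\lambda>0$ and $t\geq0$ we have
$\f{K+tE}{\lambda^{-1}E}(z)=\f{K}{E}(t+z/\lambda)$, so $\gamma\in\cR(n)$
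implies $\lambda(\gamma-t)\in\cR(n)$. By Theorem~\ref{t:closed}, among the
points of $\cR(n)$ on the unit circle there is one of least argument
$\theta_n\in(0,\pi]$. Dilating this point and moving it to the left, we
obtain
\begin{equation}\label{e:sector}
\cR(n)=\{0\}\cup\bigl\{z\in\C^+\setminus\{0\}:\arg z\geq\theta_n\bigr\}.
\end{equation}
It remains to show that $\theta_n$ decreases strictly and tends to $0$.

\section{On the growth of the cones $\cR(n)$}\label{s:growth}

The following lemma detects a root in an open sector.

\begin{lemma}\label{l:reflection}
Let $g$ be a polynomial with non-negative coefficients, two consecutive ones
being positive. Let $\gamma\neq0$ have argument $\theta\in(0,\pi)$, and
suppose that $g(\gamma)\neq0$ and that $\gamma g'(\gamma)/g(\gamma)$ is
real. Then $g$ has a root in $S=\{z\neq0:0<\arg z<\theta\}$.
\end{lemma}

This is a strict relative of Sendov's sector theorem \cite{Se}, which says
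that if a non-constant polynomial with non-negative coefficients has no root
with $|\arg z|<\theta$, then neither has its derivative. The argument in
\cite{Se} relies on Descartes' rule of signs and on interlacing. We instead
compare $|g|$ with its reflection in a ray, a device used by Michelen and
Sahasrabudhe \cite[ss.~3, 4]{MS} to show that $|g|$ decreases with the
argument in a zero-free sector. The last step is the usual boundary point
argument of Julia and Hopf. None of these results is assumed.

\begin{proof}[Proof of Lemma \ref{l:reflection}]
Suppose that $g$ has no root in $S$. Put $\omega=e^{-2\im\theta}\neq1$ and
consider the rational function
\[
h(z)=\frac{g(\omega z)}{g(z)}.
\]
On $\R_{>0}$ we have $|h|\leq1$ by the triangle inequality. On the ray
$\arg z=\theta$ we have $\omega z=\overline{z}$, so $|h|=1$ there, away from
the finitely many roots of $g$. These bounds exclude poles of $h$ on the
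boundary of $S$, including $0$ and $\infty$, and there are no poles in $S$.
The maximum principle on the Riemann sphere gives
\begin{equation}\label{e:max}
|h|\leq1\quad\text{on }S.
\end{equation}

The triangle inequality above is strict, since $\omega\neq1$ and two
consecutive coefficients are positive. So $|h(1)|<1=|h(\gamma)|$, and $h$ is
not constant. On the other hand, $\omega\gamma=\overline{\gamma}$ and the
hypothesis yield
\[
\frac{\gamma h'(\gamma)}{h(\gamma)}
=\frac{\overline{\gamma}g'(\overline{\gamma})}{g(\overline{\gamma})}
-\frac{\gamma g'(\gamma)}{g(\gamma)}=0.
\]
Hence $h(\gamma+w)=h(\gamma)\bigl(1+cw^m+O(|w|^{m+1})\bigr)$ with $c\neq0$
and $m\geq2$. The unit vectors $u$ pointing from $\gamma$ into $S$ fill an
open half circle, so their powers $u^m$ omit at most one point of the unit
circle. Choose such a $u$ with $\operatorname{Re}(cu^m)>0$. Then
$|h(\gamma+\varepsilon u)|>1$ for small $\varepsilon>0$, contrary to
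\eqref{e:max}.
\end{proof}

We apply this to the integral of a Steiner polynomial having a root of least
argument.

\begin{proof}[Proof of Theorem \ref{t:strict}]
By \eqref{e:sector} we have to show that $\theta_{n+1}<\theta_n$. Lemma
\ref{l:integral}, applied to $(1+z)^n$ with $p=1$, shows that
$(1+z)^{n+1}-1$ is an $(n+1)$-dimensional Steiner polynomial. It has
non-real roots, so $\theta_{n+1}<\pi$, and we may assume $\theta_n<\pi$.

Let $f(z)=\sum_ka_kz^k$ be an $n$-dimensional Steiner polynomial vanishing
at $\gamma=e^{\im\theta_n}$. It is not a monomial, so by \eqref{e:support}
two consecutive coefficients are positive. The rational function
$p\mapsto\sum_ka_k\gamma^k/(k+p)$ is not identically zero, because it has a
pole at $-k$ whenever $a_k>0$. Hence we can fix $p\geq1$ such that
\[
g(z)=\sum_{k=0}^n\frac{a_k}{k+p}\,z^k
\]
does not vanish at $\gamma$. From $zg'(z)+p\,g(z)=f(z)$ we get
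$\gamma g'(\gamma)/g(\gamma)=-p$. By Lemma~\ref{l:reflection}, $g$ has a
root with argument in $(0,\theta_n)$, and by Lemma~\ref{l:integral},
$zg(z)$ is an $(n+1)$-dimensional Steiner polynomial. Thus
$\theta_{n+1}<\theta_n$.
\end{proof}

For the behavior in high dimensions, we keep the number of terms in
Corollary~\ref{c:binomial} fixed and let $N$ grow.

\begin{proof}[Proof of Theorem \ref{t:limit}]
We may assume $\gamma\neq0$, so that $\arg\gamma>0$. Fix $m$ with
$2\pi/(m+1)<\arg\gamma$. Divide the polynomial of
Corollary~\ref{c:binomial} by its term of lowest degree. The result has
degree $m$ and constant term $1$, and the ratios $(N+m-k)/(N+k+1)$ of its
consecutive coefficients tend to $1$ as $N\to\infty$. So it converges to
$1+z+\dots+z^m$, which vanishes at $e^{2\pi\im/(m+1)}$. By Hurwitz's
theorem, for large $N$ it has a root with argument in $(0,\arg\gamma)$.
Therefore $\theta_{m+2N}<\arg\gamma$, and \eqref{e:sector} and
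Theorem~\ref{t:strict} give $\gamma\in\cR(n)$ for all $n\geq m+2N$.
\end{proof}

This completes the proof of the three theorems. The same polynomials also
provide an explicit dimension in Theorem~\ref{t:limit}.

\begin{remark}
A non-zero $\gamma\in\C^+\setminus\R_{>0}$ lies in $\cR(n)$ as soon as
$n\geq(2+3\pi/\arg\gamma)^2$.
\end{remark}

\begin{proof}
Let $d=2l+1\geq3$ be the least odd integer with $d\geq3\pi/\arg\gamma$, and
put $M=2l(l+1)$. Take $m=2l$ and $N=M-l$ in Corollary~\ref{c:binomial}, so
that the dimension is $2M=d^2-1$. Divided by its middle term, the polynomial
becomes $\sum_{|k|\leq l}c_kz^k$, where
\[
c_k=\prod_{j=1}^{|k|}\Bigl(1-\frac{2j-1}{M+j}\Bigr),\qquad
0\leq1-c_k\leq\frac{k^2}{M}.
\]
This sum is real for $z=e^{\im t}$ and positive at $t=0$. At $t=3\pi/d$ it
is at most
\[
\sum_{|k|\leq l}\cos kt+\sum_{|k|\leq l}\frac{k^2}{M}
=-\frac{1}{\sin\bigl(3\pi/(2d)\bigr)}+\frac d6
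<-\frac{2d}{3\pi}+\frac d6<0.
\]
So it vanishes in between, and $\theta_{d^2-1}<3\pi/d\leq\arg\gamma$. Since
$d<2+3\pi/\arg\gamma$, the claim follows from Theorem~\ref{t:strict}.
\end{proof}

\end{document}
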